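\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Identical line shapes of single-particle and density excitations
in a dilute Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using equal-time sum rules and energy estimates, we prove that the
single-particle spectral matrix of a dilute three-dimensional Bose-Einstein
condensate is asymptotically equal to the density spectral function times an
explicit factor. The error is measured in a frequency-weighted $L^1$ norm,
without any smoothing. It vanishes with the density and the depletion,
uniformly in the volume and down to the smallest wave number. Peaks of finite
relative weight in the single- and two-particle Green's functions therefore
have the same line shape, and can be shifted from each other only by a
vanishing fraction of their own width. No perturbation series is used. At zero
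temperature, a recent depletion theorem makes the result unconditional in the
thermodynamic limit.
\end{abstract}

\maketitle

A Bose-Einstein condensate couples the addition of a particle to a fluctuation
of the density. Gavoret and Nozi\`eres \cite{GN64} inferred from the structure
of the perturbation series that the single-particle Green's function $\hat G$
and the two-particle Green's function $\underline{\cal K}$ then have common
poles. The dielectric formalism \cite{SK74,WG74,Griffin93} supports this
conclusion, which underlies the identification of quasiparticles with phonons.

Kita \cite{Kita10} questioned it. He expressed $\underline{\cal K}$ through
self-energies and irreducible vertices and found an extra self-energy that
shifts its poles from those of $\hat G$. Later studies argued that the two
kinds of excitation also have very different widths.\cite{TK14,TKK16} Watabe
\cite{Watabe20} defended the older result. Kita \cite{Kita21} then corrected
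his derivation and obtained common poles also for finite temperatures and
inhomogeneous systems. The present understanding is thus that
$\underline{\cal K}$ is a one-particle-irreducible part plus $\hat G$ between
two vertices.

This representation is formal, however, and does not say how similar the two
spectra are. It bounds neither the irreducible part nor the vertices, and the
density vertex actually vanishes at zero frequency and
momentum.\cite{Watabe20} Damping rates have been computed in low orders of
perturbation theory.\cite{SK74,WG74,DLN23,DP26} The rigorous derivations of the
Bogoliubov spectrum in Refs.~\onlinecite{Seiringer11,BBCS19} concern boxes
comparable to the healing length. Moreover, a method that approximates the two
spectra separately cannot resolve a shift smaller than its own error, whereas
the phonon width at zero temperature is expected to vanish as the fifth power
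of the wave number.

Sum rules offer a way around this difficulty. An averaged double commutator is
a scalar product between operators, and it depends only on equal-time
correlations at short distances.\cite{Wagner66,Puff65,Stringari92} If two
operators are close in this scalar product, their matrix elements between exact
eigenstates are close. Their spectra can then be compared without determining
either of them.

We use this idea to prove that, in a dilute gas, the spectral matrix $A_{ij}$
of $\hat G$ and the density spectral function $S$ obey
$A_{ij}\simeq v_iv_jS/n_0$. Here $v_{1,2}=(1\pm\omega/\epsilon)/2$, $\epsilon$
is the free-particle energy, and $n_0$ is the condensate density. This relation
is an identity in Bogoliubov's quadratic theory. What is new, to our knowledge,
is that it holds for the full Hamiltonian at unlimited frequency resolution,
uniformly in the volume and the wave number. The precise statement is
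Eq.~(\ref{main}). We first bound the mismatch by exact sum rules, then
determine the static correlations entering them, and finally show that the
remaining mismatch lies at the high frequencies of two-body collisions.

Consider spinless bosons in a periodic cube of side $L$, in units
$\hbar=2m=k_{\rm B}=1$, with
\begin{subequations}
\label{H}
\begin{align}
H&=H_0-\mu N-\lambda\int(\psi+\psi^\dagger),\\
H_0&=\int\nabla\psi^\dagger\cdot\nabla\psi
+\frac12\iint V({\bf r}_{12})\,\psi^\dagger(1)\psi^\dagger(2)\psi(2)\psi(1).
\end{align}
\end{subequations}
Here $1\equiv{\bf r}_1$, ${\bf r}_{12}={\bf r}_1-{\bf r}_2$, and $\lambda>0$ is
the usual symmetry-breaking field. The potential $V$ is fixed, smooth, radial,
strictly positive for $r<R$, and zero for $r\ge R$. Its strength is arbitrary.
Let $\langle\cdots\rangle$ be the Gibbs average at temperature $T\ge0$, and
write $\|O\|^2=\langle O^\dagger O\rangle$. At finite $L$ the spectrum is
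discrete and all moments of $N$ and $H_0$ are finite, which justifies the
commutator calculations below. The state is invariant under translations,
inversion, and complex conjugation. We put $n=\langle N\rangle/L^3$,
$\sqrt{n_0}=\langle\psi\rangle$, and $\phi=\psi-\sqrt{n_0}$, so that
$\|\phi\|^2=n-n_0$.

Fix an allowed wave vector of length $k\ne0$, let $z$ be the coordinate along
it, and define
\begin{subequations}
\begin{gather}
X_1=\sqrt{n_0}\int e^{ikz}\psi^\dagger,\qquad
X_2=\sqrt{n_0}\int e^{ikz}\psi,\qquad
\rho=\int e^{ikz}\psi^\dagger\psi,\\
J=\int\psi^\dagger \hat\jmath\,\psi,\qquad
\hat\jmath=e^{ikz}\Bigl(\frac12-\frac ik\partial_z\Bigr).
\end{gather}
\end{subequations}
In terms of the eigenvalues $E_\alpha$ of $H$ and their Gibbs weights
$p_\alpha$, the spectral function of two operators is
\begin{equation}
\varrho_{OO'}(\omega)=\frac1{L^3}\sum_{\alpha\beta}(p_\alpha-p_\beta)
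O_{\beta\alpha}^*O'_{\beta\alpha}\,\delta(\omega-E_\beta+E_\alpha).
\label{Lehmann}
\end{equation}
We set $A_{ij}=\varrho_{X_iX_j}/n_0$ and $S=\varrho_{\rho\rho}$. In the
convention of Ref.~\onlinecite{Kita10},
$G_{ij}(k,\zeta)=(-1)^{j-1}\int d\omega\,A_{ij}(\omega)/(\zeta-\omega)$, and
$S$ is the spectral function of the density-density component of
$\underline{\cal K}$.

With ${\cal L}O=[H,O]$, introduce
\begin{equation}
q(O,O')=\frac{\langle[O^\dagger,{\cal L}O']\rangle}{n_0^2L^3}
=\frac1{n_0^2}\int\omega\,\varrho_{OO'}\,d\omega ,
\label{q}
\end{equation}
and let $q_{\rm c}$ be the same integral restricted to
$|\omega|<\omega_{\rm c}$. Both are positive semidefinite scalar products,
because $(p_\alpha-p_\beta)(E_\beta-E_\alpha)\ge0$. We abbreviate $q(O,O)$ as
$q(O)$. Since ${\cal L}$ multiplies matrix elements by $\omega$,
\begin{equation}
q_{\rm c}({\cal L}O)\le\omega_{\rm c}^2\,q(O),\qquad
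0\le q(O)-q_{\rm c}(O)\le\omega_{\rm c}^{-2}q({\cal L}O).
\label{window}
\end{equation}
Transposition in the coordinate representation preserves $q$ and $q_{\rm c}$.
It exchanges $X_1$ with $X_2$, fixes $\rho$, and reverses the sign of $J$.
Formulas for $X_2$ follow in this way from those for $X_1$.

Let $\rho'$ and $J'$ denote $\rho$ and $J$ with $\psi$ replaced by $\phi$. Then
\begin{equation}
\rho=X_1+X_2+\rho',\qquad J=\tfrac12(X_1-X_2)+J' .
\label{split}
\end{equation}
The continuity equation reads
${\cal L}\rho=2k^2J+\lambda(X_1-X_2)/\sqrt{n_0}$. Define
\begin{equation}
\epsilon=k^2+\frac{\lambda}{\sqrt{n_0}},\qquad
v_{1,2}(\omega)=\frac12\Bigl(1\pm\frac\omega\epsilon\Bigr).
\end{equation}
We then have the operator identity
\begin{equation}
v_{1,2}({\cal L})\rho=X_{1,2}+\frac12\rho'\pm\frac{k^2}{\epsilon}J' .
\label{identity}
\end{equation}
We measure the mismatch of the spectra by
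\begin{equation}
\Delta(\omega_{\rm c})=\frac1{k^2+\mu}\max_{i,j}
\int_{|\omega|<\omega_{\rm c}}|\omega|\,
\Bigl|A_{ij}(\omega)-\frac{v_i(\omega)v_j(\omega)}{n_0}S(\omega)\Bigr|\,d\omega .
\label{Delta}
\end{equation}
The integral means total variation, so delta functions at different
frequencies never cancel, however close they are. Inserting
Eq.~(\ref{identity}) into Eq.~(\ref{Lehmann}) and applying the Schwarz
inequality gives
\begin{equation}
\Delta\le\frac{n_0}{k^2+\mu}\bigl[2q(X_1)^{1/2}\kappa_{\rm c}+\kappa_{\rm c}^2\bigr],
\qquad
\kappa_{\rm c}=\tfrac12q_{\rm c}(\rho')^{1/2}+q_{\rm c}(J')^{1/2}.
\label{bound}
\end{equation}

The unrestricted scalar products can be evaluated exactly. We use
\begin{subequations}
\begin{gather}
{\cal L}X_1=(k^2-\mu)X_1+\sqrt{n_0}\iint e^{ikz_1}V({\bf r}_{12})\,
\psi^\dagger(1)\psi^\dagger(2)\psi(2),
\label{LX}\\
[\hat\jmath^\dagger,[-\nabla^2,\hat\jmath]]=\tfrac12k^2-6\partial_z^2,\qquad
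[V({\bf r}_{12}),\hat\jmath_1+\hat\jmath_2]
=\frac ik(e^{ikz_1}-e^{ikz_2})\partial_zV({\bf r}_{12}),
\end{gather}
\end{subequations}
and note that $\lambda$ contributes $\lambda(X_1+X_2)/(2\sqrt{n_0})$ to
${\cal L}J$. In terms of the real even functions
$\gamma=\langle\psi^\dagger(0)\psi({\bf r})\rangle$,
$F=\langle\psi(0)\psi({\bf r})\rangle$,
$F_3=\langle\psi^\dagger(0)\psi(0)\psi({\bf r})\rangle$, and
$F_4=\|\psi(0)\psi({\bf r})\|^2$, we find
\begin{subequations}
\label{sum}
\begin{align}
n_0\,q(X_1)&=k^2-\mu+\int V(n+\gamma\cos kz),\\
n_0\,q(X_2,X_1)&=-\int VF\cos kz,\\
n_0^2\,q(\rho)&=2nk^2+2\lambda\sqrt{n_0},\qquad n_0\,q(X_1,\rho)=\epsilon,\\
n_0\,q(X_1,J)&=\frac\epsilon2
-\frac1{\sqrt{n_0}}\int F_3\frac{\sin kz}{k}\partial_zV,\\
n_0^2\,q(J)&=\frac{nk^2+\lambda\sqrt{n_0}}2+6\|\partial_z\psi\|^2
+\int F_4\frac{1-\cos kz}{k^2}\partial_z^2V .
\end{align}
\end{subequations}
These are versions of the $f$-sum rule and of the sum rules of
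Wagner,\cite{Wagner66} Puff,\cite{Puff65} and Stringari.\cite{Stringari92}
They involve correlations only within the range of $V$ and are regular as
$k\to0$. This is why no infrared problem will arise.

So far the density has been arbitrary. From now on we consider any sequence of
parameters $(\mu,\lambda,T,L)$ along which
\begin{equation}
n\to0,\qquad \frac{n_0}{n}\to1,\qquad \frac{T^{5/2}}{n^2}\to0,\qquad
\frac{\lambda}{n^{3/2}}\to0,\qquad \inf nL^2>0 .
\label{dilute}
\end{equation}
There is no upper restriction on $L$. Limits and the symbols $O(\cdot)$ and
$o(\cdot)$ refer to this sequence, and constants $C,C'>0$ do not vary along it.

Let $h=-2\nabla^2+V$ on $\mathbb R^3$, and let $f=1-w$ be the zero-energy
scattering solution. Thus $hf=0$ and $w=a/r$ for $r\ge R$, with $a$ the
scattering length, and
\begin{equation}
g\equiv8\pi a=\int Vf=\int(2|\nabla f|^2+Vf^2).
\label{g}
\end{equation}
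Put $D({\bf r})=\psi(0)\psi({\bf r})-n_0f({\bf r})$. We will show that
Eq.~(\ref{dilute}) implies
\begin{subequations}
\label{static}
\begin{gather}
\mu/n_0\to g,\label{st-a}\\
\|\partial_z\psi\|^2/n_0^2\to\int(\partial_zf)^2,\label{st-b}\\
F/n_0\to f\quad\text{as distributions on }\mathbb R^3,\label{st-c}\\
\int|\Theta|\,\|D\|^2=o(n^2)\label{st-d}
\end{gather}
\end{subequations}
for every continuous $\Theta$ that vanishes for $r\ge R$.

The proof completes squares with the scattering solution, a device familiar
from work on the ground-state energy.\cite{BFS20,NNRT22} Let $w_\ell$ be $w$
times a smooth function of $r/\ell$ that equals $1$ for $r\le\ell$ and $0$ for
$r\ge2\ell$. For $\ell>R$,
\begin{equation}
-2\nabla^2w_\ell=Vf-U_\ell ,
\label{U}
\end{equation}
where $U_\ell$ is supported in $\ell\le r\le2\ell$, $|U_\ell|\le C\ell^{-3}$,
and $|\nabla U_\ell|\le C\ell^{-4}$. We also have $\int w_\ell^2\le C\ell$. The
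Fourier transform satisfies $|\hat w_\ell|\le C\ell^2$ and
$p^2|\hat w_\ell|\le C$. Take $\ell=n^{-1/3}$ and define
\begin{equation}
c=\phi+n_0\,w_\ell*\phi^\dagger,\qquad
\sigma=\|\nabla c\|^2+\frac12\int V\|D\|^2 .
\end{equation}
Expanding the first square gives
\begin{equation}
\|\nabla c\|^2=\|\nabla\psi\|^2+n_0\int(Vf-U_\ell)(F-n_0)
+n_0^2\Bigl[\int|\nabla w_\ell|^2+O(\ell^2n)\Bigr].
\end{equation}
The term with $U_\ell$ is $o(n^2)$, because
$|\int U_\ell(F-n_0)|\le\|\int U_\ell\phi^\dagger\|\,\|\phi\|
\le C(\ell^{-3}+n)^{1/2}\,o(n^{1/2})$. The term $n_0\int VfF$ cancels against
the cross term of the second square. With Eq.~(\ref{g}) we obtain
\begin{equation}
\langle H_0\rangle/L^3=\sigma+\tfrac12gn_0^2+o(n^2).
\label{square}
\end{equation}

Next we bound the entropy ${\cal S}$. Let $\tau_p=n_0\hat w_\ell(p)$, which is
$O(n^{1/3})$. The Fourier modes $c_p/(1-\tau_p^2)^{1/2}$ are canonical. Apply
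the Gibbs variational principle to an ideal gas of these modes with energies
$p^2/4+n_0$. Its pressure is at most $CT^{5/2}$, the zero mode being controlled
by $\inf nL^2>0$. Since $\|c\|^2=o(n)$, it follows that
\begin{equation}
T{\cal S}/L^3\le\tfrac12\|\nabla c\|^2+2n_0\|c\|^2+CT^{5/2}
\le\tfrac12\sigma+o(n^2).
\end{equation}
For a trial state, fix $s>0$, replace $n_0$ by $sn_0$ in $\phi$, $c$, and $D$,
and take the vacuum of $c$. In this Gaussian state,
$\langle\phi^\dagger(0)\phi({\bf r})\rangle$ and
$\langle\phi(0)\phi({\bf r})\rangle+sn_0w_\ell({\bf r})$ are uniformly
$O(n^2\ell)=o(n)$. Wick's theorem shows that its $\sigma$ is $o(n^2)$, and
Eq.~(\ref{square}) holds for it with $sn_0$ in place of $n_0$. The equilibrium
value of $\langle H\rangle-T{\cal S}$ cannot exceed the trial energy. Hence
\begin{equation}
\tfrac12\sigma+\mu n_0[s-1+o(1)]\le\tfrac12gn_0^2(s^2-1)+o(n^2).
\end{equation}
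Letting $s$ approach $1$ from both sides proves Eq.~(\ref{st-a}). The choice
$s=1$ then gives
\begin{equation}
\sigma=o(n^2),\qquad \langle H_0\rangle/L^3=O(n^2).
\label{sigma}
\end{equation}

Equation (\ref{st-b}) now follows from
$\partial_z\psi=\partial_zc-n_0(\partial_zw_\ell)*\phi^\dagger$. For a smooth
compactly supported vector field ${\bf b}$, the Schwarz inequality gives
$\langle(\int{\bf b}\phi)\cdot\nabla c(0)\rangle=o(n)$. The left-hand side
equals $-\int{\bf b}\cdot\nabla(F-n_0f)+O(n^2\ell)$. Thus the gradient of
$F/n_0-f$ tends to zero as a distribution. The additive constant is fixed by
$\int V|F-n_0f|^2\le2\sigma$, which proves Eq.~(\ref{st-c}).

For Eq.~(\ref{st-d}), let $N_B$ be the particle number in a cube $B$ of any
fixed size. The Neumann ground-state energy of $j$ particles in $B$ is at least
$C'j(j-1)$. Indeed, it is positive for each $j\ge2$, and it grows quadratically
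because $V$ is bounded below by a positive constant near the origin. Packing
the system with translates of $B$ and using Eq.~(\ref{sigma}), we get
\begin{equation}
\langle N_B(N_B-1)\rangle=O(n^2).
\label{pair}
\end{equation}
Hence $\int_B\|D\|^2=O(n^2)$, and $F/n_0$ is locally bounded in $L^2$. For each
$\delta>0$ there is a $C_\delta$ with $|\Theta|\le\delta+C_\delta V$ on
$r\le R$. Together with $\sigma=o(n^2)$, this proves Eq.~(\ref{st-d}).

We also need a rough bound on higher moments,
\begin{equation}
\langle N_B^m\rangle=O(1)\qquad(m=1,2,\dots).
\label{moments}
\end{equation}
Applying $y+e^{-y}\ge0$ to each transition, with $y=s+\omega/T$, gives a form
of the energy-entropy balance inequality,\cite{BR97}
\begin{equation}
\langle O^\dagger[H,O]\rangle\ge
-T\bigl(s\langle O^\dagger O\rangle+e^{-s}\langle OO^\dagger\rangle\bigr),
\label{EEB}
\end{equation}
which also holds at $T=0$. Choose a smooth nonzero $\chi$ with $0\le\chi\le1$,
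supported in a unit cube and on a set so small that $V({\bf r}_{12})\ge C'$
there. Put $M=1+\int\chi^2\psi^\dagger\psi$. Take
$O=M^m\int\chi e^{-i{\bf p}\cdot{\bf r}}\psi$ and $s=p^2$, and sum
Eq.~(\ref{EEB}) over ${\bf p}\in2\pi\mathbb Z^3$. With
$I=\int\|\nabla(\chi M^m\psi)\|^2$, the right-hand side is at least
$-TI-C\langle M^{2m+1}\rangle$. By Parseval's identity, the left-hand side is
\begin{align}
&-I-\int\chi^2\langle\psi^\dagger M^{2m}(V*\psi^\dagger\psi)\psi\rangle
+\int(|\nabla\chi|^2+\mu\chi^2)\|M^m\psi\|^2\nonumber\\
&\quad+\lambda\,{\rm Re}\int\chi^2\langle\psi^\dagger M^{2m}\rangle
+\frac12\int\chi^2\langle\psi^\dagger[M^m,[H,M^m]]\psi\rangle .
\end{align}
The second term is at most $-C'\langle(M-2)_+^{2m+2}\rangle$. The double
commutator is at most $CM^{2m-1}$: its kinetic part is
$2\sum_l|\nabla_lM^m|^2$, summed over particles, and its $\lambda$ part is
bounded by $CM^{2m-3/2}$. By H\"older's inequality and translation invariance,
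the last three terms are therefore at most $C\langle M^{2m+1}\rangle$. For
$T\le1$ we conclude that $\langle M^{2m+2}\rangle\le C\langle M^{2m+1}\rangle$,
which implies Eq.~(\ref{moments}).

These bounds yield a simple power counting. Interpolating Eq.~(\ref{moments})
with $\langle N_B\rangle=O(n)$ and with Eq.~(\ref{pair}), we see that
$\langle N_B^m\rangle=o(1)$ and that all factorial moments of order two or
higher are $O(n^{3/2})$. By a \emph{local term} we mean a normal-ordered
product of fields integrated against a bounded kernel of fixed range, in which
each variable carries at most one creation and one annihilation operator. By
the Schwarz inequality, its average per volume is bounded by one factor for the
creation side times one for the annihilation side:
\begin{equation}
\begin{array}{c|cccc}
\text{content of the side}&\ \text{empty}\ &\ \text{one }\psi\ &
\ \text{one }\phi\ &\ \text{two or more fields}\\ \hline
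\text{factor}&O(1)&O(n^{1/2})&o(n^{1/2})&O(n^{3/4})
\end{array}
\label{count}
\end{equation}
We call a side \emph{small} in the last two cases. A term with two small sides
is $o(n)$.

A term is also $o(n)$ if one annihilation operator carries a gradient and the
creation side is not empty. To see this, insert $(1+N_B)^j(1+N_B)^{-j}$ between
the sides, where $B$ contains all the points and $j$ is the number of other
annihilation operators. The annihilation side then contributes
$C\|\nabla\psi\|=O(n)$ and the creation side $o(1)$.

We apply these rules to two kinds of operator. Let $Y$ be a local term made of
creation operators only, and let
\begin{equation}
Z=\int d^3r\,\psi^\dagger({\bf r})W^\dagger({\bf r})\phi({\bf r}),
\end{equation}
where $W^\dagger({\bf r})$ is an integral over a product of one or two creation
operators within a fixed distance of ${\bf r}$. Assume that the kernels have
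uniformly bounded derivatives. We claim that
\begin{equation}
n_0^2\,q(Y)=O(1),\qquad n_0^2\,q(Z)=o(n).
\label{YZ}
\end{equation}
Uncontracted products cancel in a commutator, so both quantities are averages
of local terms. For $Y$, all Laplacians can be moved onto the kernel, which
proves the first claim.

For $Z$, the $\lambda$ part of $H$ contributes $O(\lambda)=o(n)$. After partial
integration, the kinetic and $\mu$ parts of ${\cal L}Z$ have the same form as
$Z$, possibly with $\nabla\phi$ in place of $\phi$. Each term of the
interaction part has at least two creation operators, and it either retains
$\phi$ or has two annihilation operators. Now normal-order the two products in
Eq.~(\ref{q}). In $Z^\dagger({\cal L}Z)$, the factor $\phi^\dagger$ of
$Z^\dagger$ and the annihilation side of ${\cal L}Z$ survive every contraction.
In $({\cal L}Z)Z^\dagger$, the creation side of ${\cal L}Z$ and the factor
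$W\psi$ of $Z^\dagger$ survive. If $\nabla\phi$ is contracted, partial
integration in the variable of $Z^\dagger$ leaves at most one gradient, on an
annihilation operator. Every term thus has two small sides or is of the
gradient type. This proves Eq.~(\ref{YZ}).

We can now evaluate the bound (\ref{bound}). Suppose first that $k^2/n$ is
bounded, and pass to a subsequence with $k^2/n_0\to x\ge0$. For real even
functions define
\begin{equation}
(\eta,\eta')_h=\int(2\nabla\eta\cdot\nabla\eta'+V\eta\eta'),\qquad
\|\eta\|_h^2=(\eta,\eta)_h ,
\end{equation}
and put $u=z\partial_zf$. Both $w$ and $u$ are limits in this norm of smooth
compactly supported functions, and $(w,\eta)_h=\int V\eta$. By
Eq.~(\ref{static}), we may replace $\gamma$, $F$, $F_3$, and $F_4$ in
Eq.~(\ref{sum}) by $n_0$, $n_0f$, $n_0^{3/2}f$, and $n_0^2f^2$. The result is
\begin{subequations}
\label{gram1}
\begin{gather}
q(X_i)\to x+g+2\|w\|_h^2,\qquad q(X_1,X_2)\to-g,\label{gram1a}\\
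q(\rho)\to2x,\qquad q(X_i,\rho)\to x,\\
q(X_1,J)=-q(X_2,J)\to\tfrac12x+g+(w,u)_h,\\
q(J)\to\tfrac12x+6\int(\partial_zf)^2+\frac12\int f^2z^2\partial_z^2V
=\tfrac12x+g+\|u\|_h^2 .
\end{gather}
\end{subequations}
The last equality follows by partial integration. From
$hu=-4\partial_z^2f-fz\partial_zV$ we obtain
\begin{equation}
\|u\|_h^2=2\int(\partial_zf)^2+\int f^2z\partial_zV
+\frac12\int f^2z^2\partial_z^2V ,
\end{equation}
while $Vf=2\nabla^2f$ and Eq.~(\ref{g}) give
$\int f^2z\partial_zV=4\int(\partial_zf)^2-g$.

Equations (\ref{split}) and (\ref{gram1}) give $q(\rho')\to4\|w\|_h^2$ and
$q(J')\to\|u-w\|_h^2$. These limits are not small, so the sum rules alone do
not suffice. To locate this weight in frequency, introduce the pair operators
\begin{equation}
P_1(\eta)=\frac{n_0}2\iint e^{ik(z_1+z_2)/2}\eta({\bf r}_{12})\,
\psi^\dagger(1)\psi^\dagger(2)
\end{equation}
and their transposes $P_2(\eta)$. Here $\eta$ is a fixed real even function in
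$C_{\rm c}^\infty$. The equation of motion is
\begin{align}
{\cal L}P_1(\eta)={}&P_1(h\eta)+(\tfrac12k^2-2\mu)P_1(\eta)+\lambda n_0Y
\nonumber\\
&+n_0\iiint e^{ik(z_1+z_2)/2}\eta({\bf r}_{12})V({\bf r}_{13})\,
\psi^\dagger(1)\psi^\dagger(2)\psi^\dagger(3)\psi(3),
\label{LP}
\end{align}
with $Y$ linear in $\psi^\dagger$. Write the last annihilation operator in
Eqs.~(\ref{LX}) and (\ref{LP}) as $\sqrt{n_0}+\phi$. The cubic term of
Eq.~(\ref{LX}) becomes $2P_1(V\cos\frac{kz}2)+\sqrt{n_0}Z$. The quartic term of
Eq.~(\ref{LP}) takes the form $n_0^{3/2}Y+n_0Z$. Since $k\to0$,
Eq.~(\ref{YZ}) yields
\begin{equation}
q\bigl({\cal L}X_1-2P_1(V)\bigr)\to0,\qquad
q\bigl({\cal L}P_1(\eta)-P_1(h\eta)\bigr)\to0 .
\label{eom}
\end{equation}

The scalar products involving pair operators have the limits
\begin{subequations}
\label{gram2}
\begin{gather}
q(P_i(\eta),P_j(\eta'))\to\tfrac12\delta_{ij}(\eta,\eta')_h,\label{g2a}\\
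q(P_i(\eta),X_j)\to\delta_{ij}(\eta,w)_h,\label{g2b}\\
q(\rho,P_i(\eta))\to0,\qquad
q(J,P_{1,2}(\eta))\to\pm\tfrac12(u,\eta)_h .\label{g2c}
\end{gather}
\end{subequations}
For Eq.~(\ref{g2a}), insert Eq.~(\ref{LP}) into Eq.~(\ref{q}). By
Eq.~(\ref{count}), only the fully contracted term survives. For
Eq.~(\ref{g2b}), insert Eq.~(\ref{LX}). The double contraction leaves one
$\psi$ and gives $n_0^2\int\eta V\cos\frac{kz}2$ per volume, while all other
terms are $O(n^{9/4})$.

For Eq.~(\ref{g2c}), commute $\rho^\dagger$ or $J^\dagger$ with
Eq.~(\ref{LP}). This changes only the kernels. The new kernels are bounded
despite the factor $1/k$ in $\hat\jmath$. Indeed, $\sum_l\partial_{z_l}$ acts
on each kernel as $ik$, and $|e^{-ikz_l}-e^{-ikz_1}|\le Ck$ on its support. By
Eq.~(\ref{count}), only $P_1(h\eta)$ contributes at order $n^2$. Up to $o(1)$,
\begin{subequations}
\begin{align}
q(\rho,P_1(\eta))&=\frac1{n_0}\int F\cos\frac{kz}2\;h\eta,\\
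q(J,P_1(\eta))&=\frac1{2n_0}\int
\Bigl(\frac2k\sin\frac{kz}2\,\partial_zF+F\cos\frac{kz}2\Bigr)h\eta .
\end{align}
\end{subequations}
Equation (\ref{st-c}) and $hf=0$ now give Eq.~(\ref{g2c}).

Combining Eqs.~(\ref{split}), (\ref{gram1}), and (\ref{gram2}), we find that
$\rho'$ and $J'$ are asymptotically pair operators:
\begin{subequations}
\label{arepairs}
\begin{align}
q\bigl(\rho'+2P_1(\eta)+2P_2(\eta)\bigr)&\to4\|w-\eta\|_h^2,\\
q\bigl(J'-P_1(\eta)+P_2(\eta)\bigr)&\to\|u-w-\eta\|_h^2 .
\end{align}
\end{subequations}
Pair operators in turn have no weight at low frequencies. For any real even
$\xi\in C_{\rm c}^\infty$, Eqs.~(\ref{window}), (\ref{eom}), and (\ref{g2a})
give
\begin{equation}
\limsup q_{\rm c}(P_i(\eta))^{1/2}\le\|\eta-h\xi\|_h+\omega_{\rm c}\|\xi\|_h .
\label{nolow}
\end{equation}
The first term is the $L^2$ norm of $h^{1/2}\eta-h^{3/2}\xi$. It can be made
arbitrarily small, because $h\ge0$ has no zero eigenvector in $L^2$ and
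$C_{\rm c}^\infty$ is dense in the domain $H^3(\mathbb R^3)$ of $h^{3/2}$. We
choose first $\eta$ in Eq.~(\ref{arepairs}), then $\xi$, and finally
$\omega_{\rm c}$. This proves that $\limsup\kappa_{\rm c}\to0$ as
$\omega_{\rm c}\to0$.

It remains to check that the window contains the expected single-particle
weight. Put $\tilde X_i=X_i-2P_i(w_b)$, where the cutoff length $b>R$ is now
fixed. By Eq.~(\ref{U}), $V-hw_b=U_b$. Equations (\ref{gram1}), (\ref{eom}),
and (\ref{gram2}) give
\begin{equation}
q(\tilde X_i)\to x+g+2\|w-w_b\|_h^2,\qquad
q(\tilde X_1,\tilde X_2)\to-g,\qquad
q({\cal L}\tilde X_i)\to2\|U_b\|_h^2\le Cb^{-5}.
\end{equation}
Let $b\to\infty$ at fixed $\omega_{\rm c}$. By Eq.~(\ref{window}), all the
weight of $\tilde X_i$ then lies in the window. By Eq.~(\ref{nolow}),
$q_{\rm c}(X_i-\tilde X_i)^{1/2}$ is asymptotically at most
$2\|w-h\xi\|_h+2\omega_{\rm c}\|\xi\|_h$, which is made small as before. Hence
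$q_{\rm c}(X_i)\to x+g$ and $q_{\rm c}(X_1,X_2)\to-g$ when
$\omega_{\rm c}\to0$ is taken last.

The pair estimates do not depend on $x$, so the passage to a subsequence is
harmless. We have thus proved the following. \emph{For every sequence obeying
Eq.~(\ref{dilute}), and every choice of nonzero wave vectors with $k^2/n$
bounded,}
\begin{subequations}
\label{main}
\begin{gather}
\lim_{\omega_{\rm c}\to0}\limsup\frac1{k^2+\mu}
\int_{|\omega|<\omega_{\rm c}}|\omega|\,
\Bigl|A_{ij}(\omega)-\frac{v_i(\omega)v_j(\omega)}{n_0}S(\omega)\Bigr|\,d\omega=0,
\label{main-a}\\
\lim_{\omega_{\rm c}\to0}\limsup\frac1{k^2+\mu}
\Bigl|\int_{|\omega|<\omega_{\rm c}}\omega A_{ij}(\omega)\,d\omega
-k^2\delta_{ij}-(-1)^{i+j}\mu\Bigr|=0 .
\label{main-b}
\end{gather}
\end{subequations}
\emph{If instead $k^2/n\to\infty$, both statements hold with
$\omega_{\rm c}=\infty$.} The latter case follows directly from
Eqs.~(\ref{bound}), (\ref{sum}), and (\ref{static}). They give
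$q(X_i,X_j)=\delta_{ij}k^2/n_0+O(1)$ and
$q(\rho')+q(J')\le C[1+k^2(n-n_0)/n^2]=o(k^2/n)$.

Equation (\ref{main}) is our principal result. Its second line shows that the
first is a relative estimate. Since $\omega_{\rm c}$ is held fixed while
$n\to0$, the window is far wider than $\mu$ and removes only the frequencies of
two-body collisions. The wave number may be as small as $2\pi/L$ with $L$
arbitrarily large. The temperature may greatly exceed $\mu$.

The weight $|\omega|$ can be removed on the scale of the Bogoliubov energy
$E=[\epsilon(\epsilon+2\mu)]^{1/2}$. Fix $\delta>0$ and integrate over
$\delta E\le|\omega|<\omega_{\rm c}$. From Eq.~(\ref{Delta}),
$v_1-v_2=\omega/\epsilon$, and $\epsilon(k^2+\mu)\le E^2$, we get
\begin{subequations}
\label{unweighted}
\begin{gather}
\int\Bigl|A_{ij}-\frac{v_iv_j}{n_0}S\Bigr|\,d\omega
\le\frac\Delta\delta\,\frac{k^2+\mu}{E},\\
\int\Bigl|S-\frac{n_0\epsilon^2}{\omega^2}
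(A_{11}+A_{22}-A_{12}-A_{21})\Bigr|\,d\omega
\le\frac{4\Delta}{\delta^3}\,\frac{n_0\epsilon}{E}.
\end{gather}
\end{subequations}
The last factors are of the order of the Bogoliubov residues of $\hat G$ and of
the density response, respectively. Each spectrum therefore determines the
other, and no vertex function has to be known.

At $T=0$, the hypothesis $n_0/n\to1$ can be removed. We use two results for
canonical ground states at density $\bar n$, with the thermodynamic limit taken
before $\bar n\to0$. First, the energy density is
$\frac12g\bar n^2[1+o(1)]$.\cite{Dyson57,LY98} Second, for a bounded
nonnegative radial potential of finite range with $a>0$, every thermodynamic
accumulation value of the fraction of particles outside the constant mode is
$\frac8{3\sqrt\pi}(\bar na^3)^{1/2}[1+o(1)]$.\cite{OpenAI26} We need only that
this fraction tends to zero. The passage to the quasi-average follows a known
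idea,\cite{KT94,LSY05} and we give the argument for the present setting.

Let $e(\mu,\lambda)$ be the ground-state energy density of $H$ for
$L\to\infty$, which is concave and continuous. The first result gives
$e(\mu,0)=-\mu^2[1+o(1)]/2g$ as $\mu\to0$, attained at a density
$\bar n=\mu[1+o(1)]/g$. By concavity in $\mu$, every limit of $n$ as
$L\to\infty$ and then $\lambda\to0$ is also $\mu[1+o(1)]/g$.

Take canonical ground states $\Omega$ at density $\bar n$, and let $N_0$ be the
occupation of the constant mode. Along a subsequence,
$\langle N_0\rangle_\Omega/L^3$ tends to some $\bar n_0=\bar n[1+o(1)]$. The
operator $Q=(2L^3)^{-1}\int(\psi+\psi^\dagger)$ has vanishing odd moments in
$\Omega$. Up to terms that vanish as $L\to\infty$, its even moments are
\begin{equation}
\langle Q^{2m}\rangle_\Omega=4^{-m}\binom{2m}{m}
\langle(N_0/L^3)^m\rangle_\Omega .
\end{equation}
Along a further subsequence, its distribution therefore tends to a symmetric
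law of compact support. By Jensen's inequality, the upper end of the support is
at least $\sqrt{\bar n_0}$. Choose $\theta\in C_{\rm c}^\infty$, nonzero at
this end and supported above $\sqrt{\bar n_0}-\delta$. The norm of
$\theta(Q)\Omega$ then stays away from zero.

The unitary $e^{isQ}$ shifts $\psi$ by a constant of modulus $|s|/2L^3$. Since
$\Omega$ has a definite particle number, this changes its energy at $\lambda=0$
by at most $C(s^2+s^4)/L^3$. Let $H'\ge0$ be $H|_{\lambda=0}$ minus its lowest
eigenvalue, so that $\langle H'\rangle_\Omega=o(L^3)$. Write $\theta$ as a
Fourier integral and apply the triangle inequality to
$H'^{1/2}\theta(Q)\Omega$. This shows that the average of $H'$ in
$\theta(Q)\Omega$ is also $o(L^3)$. Using this vector as a trial state and
letting $\delta\to0$, we get
$e(\mu,\lambda)\le e(\mu,0)-2\lambda\sqrt{\bar n_0}$. Conversely, the ground
state of $H$ is a trial state for $\lambda=0$, which gives
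$e(\mu,0)\le e(\mu,\lambda)+2\lambda\liminf_L\sqrt{n_0}$. Hence
$\liminf_Ln_0\ge\bar n_0$ for every $\lambda>0$.

Thus Eq.~(\ref{dilute}) holds at $T=0$ when the limits are taken in the order
$L\to\infty$, $\lambda\to0$, $\mu\to0$. At fixed $\mu$, and for wave vectors
tending to a nonzero limit, Eq.~(\ref{sum}) bounds the measures $\omega A_{ij}$
and $\omega S$. They therefore have weak limit points as $L\to\infty$ and
$\lambda\to0$. Total variation on an open interval cannot increase in a weak
limit, so Eq.~(\ref{main-a}) passes to these limit points by a diagonal
argument. Equation (\ref{main-b}) passes as well, by comparing windows of
different sizes for the positive matrix measure $\omega A_{ij}$. \emph{At zero
temperature, Eq.~(\ref{main}) therefore holds for every such infinite-volume
limit as $\mu\to0$, uniformly in $0<k^2\le C\mu$ for any fixed $C$.}

We now compare these results with the earlier ones. In the weak-coupling
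analysis of Ref.~\onlinecite{Kita10}, the two poles agree to leading order and
separate at the next. Equation (\ref{unweighted}) excludes a separation of two
sharp poles near $E$ with Bogoliubov weights, whatever the order at which it is
supposed to occur. For damped modes it says more. Suppose that an isolated
narrow peak of finite relative weight is Lorentzian in both spectra, with
centers $\omega_1,\omega_2$ and widths $\Gamma_1,\Gamma_2$. The $L^1$ distance
between normalized Lorentzians tends to zero only if
\begin{equation}
\Gamma_1/\Gamma_2\to1,\qquad(\omega_1-\omega_2)/\Gamma_1\to0 ,
\end{equation}
and this conclusion holds however small the widths are. In particular, the
dilute gas cannot have a broad single-particle peak together with a sharp
phonon, as proposed in Refs.~\onlinecite{TK14,TKK16}. Equations (\ref{gram1a})
and (\ref{main-b}) show that $\int\omega A_{11}d\omega$ receives a contribution
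$2n_0\int Vw$ from two-body frequencies. Moments taken over all frequencies, as
in Ref.~\onlinecite{TKK16}, therefore do not measure the width of the peak. Our
conclusion agrees with Refs.~\onlinecite{GN64,Watabe20,Kita21}. It adds a
nonperturbative proof for the dilute gas, together with control of the whole
line shape whether or not that shape comes from a pole.

Several questions remain open. We have compared the two spectra without proving
that either has a sharp peak, and Eq.~(\ref{unweighted}) does not cover
frequencies $|\omega|\ll E$. The result is asymptotic, and we have not
extracted a rate of convergence. At $T>0$, the condition $n_0/n\to1$ is a
hypothesis. Traps and hard cores are not covered. For dense systems,
Eqs.~(\ref{bound}) and (\ref{sum}) remain exact, but we do not know how small
the low-frequency mismatch is.

\end{document}
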